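# Pliable Index Coding by Peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Fragouli proved that a pliable index code of length O(log² n) for n clients can be built in deterministic polynomial time, and one of length O(t log n + log² n) when each client wants t messages. We give a short proof of both results, with a better constant. To choose a transmission, we repeatedly delete the message on which the fewest clients depend, and send the sum of the best set of messages seen along the way. The analysis is the pigeonhole principle and one harmonic sum. In an independent final section we show that both bounds are optimal for scalar linear codes, up to constant factors, when t ≤ n^{1/9}.

## 1. Introduction

A server holds messages $b_1,\dots,b_m$ in a finite field. Client $i\in[n]$ lacks the messages indexed by $R_i\subseteq[m]$ and knows all the others. She is satisfied once she has decoded any $t$ of the messages she lacks; we assume $|R_i|\ge t$. The server knows the sets $R_i$ and wants to satisfy all clients with few broadcasts. The number $K$ of broadcasts is the *length* of the code.

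### Previous results

Brahma and Fragouli [3] introduced the problem and obtained polylogarithmic lengths by random coding. Song and Fragouli [11, Theorems 1 and 2] gave deterministic algorithms which, for $n\ge2$, achieve

$$K\le \frac{2}{\log_2 1.5}\,\log_2^2 n\approx 3.42\log_2^2 n\quad(t=1),\qquad K=O(t\log n+\log^2 n)\quad(\text{all }t). \tag{1}$$

Their codes have $0/1$ coefficients, work over every field, and are found in $O(nm^2(t+\log n))$ operations. They also proved a lower bound of $\Omega(t+\log n)$, and asked whether the worst case for $t=1$ is of order $\log n$ or $\log^2 n$.

Later work gives bounds in other parameters.

- Krishnan, Mathew and Kalyanasundaram [9] use the local lemma to obtain length $O(\log^2\Gamma)$ when each $R_i$ meets at most $\Gamma$ others. For $t$ requests they obtain $O((t+\log\Gamma)\log m)$, and show tightness up to a factor $\log t$.
- Sowjanya, Subramanian and Krishnan [12] bound the length, for $t=1$, by the largest number of clients lacking a single message.

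The underlying combinatorial task is to find a set that meets many given sets in exactly one element. It has a longer history.

- Chlamtac and Weinstein [5], working on radio networks, find in polynomial time a set that does this for an $\Omega(1/\log m)$ fraction of the given sets. See [2] for refinements.
- Clementi et al. [8] handle all the given sets, in polynomial time, with $O((1+\log(\max|R_i|/\min|R_i|))\log n)$ sets. Their method also yields the first bound in (1), up to a constant factor.
- Brian and Larson [4, §3] show that if no set meets more than $u$ of $n$ nonempty sets exactly once, then $n\le\sum_{k\le u}u/k$.

### What is new

Throughout, put

$$h=\sum_{k=1}^{\min(m,n)}\frac1k\ \le\ 1+\ln n .$$

**Theorem 1.** *A deterministic algorithm using $O(nm^2(t+\log n))$ arithmetic operations finds a pliable index code with $0/1$ coefficients, valid over every field, of length*

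$$K\le 1+h\ln n\quad\text{if }t=1,\qquad K\le 1+2h\ln(2^{t-1}n)\quad\text{for all }t .$$

The second bound is $O(t\log n+\log^2 n)$. For every $n\ge2$, the first is at most

$$(1+\ln n)^2\le(1+\ln2)^2\log_2^2n<2.87\log_2^2n .$$

For large $n$ it is at most $0.49\log_2^2 n$. So Theorem 1 contains both guarantees in (1), including the explicit constant, the choice of field and the running time. We obtain them from a simpler algorithm and do not reanalyse the algorithms of [11].

The main contribution is the deletion rule of Section 2 and its analysis. The existence of a set as in Lemma 3, with unit weights, is essentially known [4, 5]. I have not seen the proof by deletion elsewhere. Its harmonic accounting resembles the analysis of greedy set cover and that of reverse greedy for $k$-median [6]. The exponential weights used for $t>1$ are taken from [11].

We also answer the question of [11] for scalar linear codes.

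**Theorem 2.** *There is an absolute constant $c>0$ with the following property. For all sufficiently large $n$ and all $1\le t\le n^{1/9}$, there is an instance with at most $n$ clients on which every scalar linear code, over every field, has length at least $c\,(t\ln n+\ln^2n)$.*

Theorem 2 plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

A set $S\subseteq[m]$ *serves* client $i$ if $R_i\cap S$ is a single message $j$. We then call the client *private to $j$* in $S$. Such a client decodes $b_j$ from the broadcast $\sum_{l\in S}b_l$ by subtracting the terms she knows.

> **Peeling.** Start with $S_m=[m]$. For $k=m,\dots,1$, obtain $S_{k-1}$ from $S_k$ by deleting a message whose private clients in $S_k$ have the least total weight.

**Lemma 3.** *Suppose at most $n$ clients have nonempty sets $R_i$ and positive weights of total $W$. Then some $S_k$ serves clients of total weight at least $W/h$.*

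*Proof.* Let $U$ be the largest weight served by any $S_k$. Let $\ell_k$ be the weight private to the message deleted from $S_k$.

The $k$ messages of $S_k$ have disjoint groups of private clients, of total weight at most $U$. Hence $\ell_k\le U/k$. If $k>n$, one of the groups is empty, so $\ell_k=0$.

Each client is counted in exactly one $\ell_k$, namely when the last element of her set $R_i$ is deleted. Therefore $W=\sum_k\ell_k\le Uh$. ∎

> **The algorithm.** While unsatisfied clients remain:
>
> 1. Give weight $2^{r-1}$ to each client who still needs $r\ge1$ messages, and ignore the other clients.
> 2. Peel, and broadcast the sum over the set $S_k$ that serves the most weight.
> 3. For each served client $i$, remove the message she has just decoded from $R_i$.

A client who still needs $r$ messages has $|R_i|\ge r$, so Lemma 3 applies at every step.

**Length.** A served client loses at least a fraction $\theta$ of her weight, where $\theta=1$ if $t=1$ and $\theta=\tfrac12$ in general. By Lemma 3, each broadcast multiplies the total weight by at most $1-\theta/h\le e^{-\theta/h}$. The total starts at $2^{t-1}n$ and is at least $1$ before the last broadcast. Thus

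$$1\le 2^{t-1}n\,e^{-\theta(K-1)/h},\qquad\text{that is,}\qquad K\le 1+\frac h\theta\ln(2^{t-1}n).$$

**Running time.** During peeling, maintain the count $|R_i\cap S_k|$ for each client and the private weight of each message. Choosing a message and updating the counts takes $O(m+n)$ operations. A client's count reaches $1$ once, and finding her surviving message then takes $O(m)$ operations. So one broadcast costs $O(m(m+n))$ operations, on integers of $O(t+\log n)$ bits.

Since $h\le\min(m,n)$, we have $(m+n)h\le2mn$. The total cost is therefore $O(nm^2(t+\log n))$. This proves Theorem 1. ∎

## 3. Comparison with earlier proofs

The proof in [11] establishes an algebraic decoding criterion, sorts the messages by "effective degree", and splits them into dyadic groups. It then assigns two-dimensional coding vectors and controls, through six cases, how many clients each assignment spoils. For $t>1$ it repeats the analysis with weights and treats a group of light messages separately.

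The shortest earlier route that I know is random sampling, as used for selective families [8] and unique coverage [7]. It has four steps:

1. Discard messages, so that the bound does not depend on $m$.
2. Split the clients into dyadic classes by $|R_i|$ and choose a sampling rate for each class.
3. Estimate the probability that a random set meets $R_i$ exactly once.
4. Derandomize by computing conditional expectations.

The proof in [4] avoids dyadic classes. It averages over all subsets of each size and combines the resulting inequalities by binomial identities. An algorithm based on it would still need step 4.

Peeling needs none of these four steps. There are no classes, no parameters, no probability estimates and nothing to derandomize. The same short argument shows that a good set exists, finds it, and removes the dependence on $m$.

## 4. Optimality: proof of Theorem 2

Alon, Bar-Noy, Linial and Peleg [1] proved an $\Omega(\log^2n)$ lower bound for radio broadcast. In our setting it applies when each client must decode from a single broadcast. Like them, we use random sets of many different densities. The new point is to handle clients who combine broadcasts.

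Fix a $K\times m$ coding matrix with columns $a_1,\dots,a_m$. For $R\subseteq[m]$, let $\langle R\rangle$ be the span of the columns indexed by $R$.

Consider a client who lacks exactly $R$. She cannot distinguish two message vectors precisely when their difference is a linear dependency among the columns in $R$. Let $C(R)$ be the union of the supports of these dependencies. The set of messages she can decode is then

$$D(R)=R\setminus C(R)=\{j\in R: a_j\notin\langle R\setminus\{j\}\rangle\}.$$

The map $C$ is monotone and satisfies $C(C(R))=C(R)$. In particular $D(C(R))=\emptyset$. Define

$$B(R)=\{j\in[m]:a_j\notin\langle C(R)\rangle\},\qquad\text{so that}\qquad D(R)\subseteq B(R)=B(C(R)).$$

Let $m>4$ and $L=\ln(\sqrt m/2)$. Choose $p\in[m^{-1/2},\tfrac12]$ with density $1/(Lp)$. Then form $R$ by including each element of $[m]$ independently with probability $p$. A subscript $p$ denotes conditioning on $p$.

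**Lemma 4.** *For this random set, $\ \mathbb E|D(R)|\le 2K/L\ $ and $\ \Pr[D(R)=\emptyset]\ge4^{-2K/L}$.*

*Proof.* Put $X=p\,|B(R)|$.

*Step 1: $\mathbb EX\le 2K/L$.* The function

$$\phi(R)=\dim\langle R\rangle+\dim\langle C(R)\rangle$$

takes values in $[0,2K]$, and both of its terms are monotone. We claim that $\phi(R\cup\{j\})\ge\phi(R\setminus\{j\})+1$ whenever $j\in B(R)$.

If $a_j\notin\langle R\setminus\{j\}\rangle$, the first term increases. Otherwise $j\in C(R\cup\{j\})$, while $a_j\notin\langle C(R)\rangle\supseteq\langle C(R\setminus\{j\})\rangle$. So the second term increases, which proves the claim.

Differentiating in each coordinate's probability (the Margulis–Russo formula) gives

$$\frac{d}{dp}\mathbb E_p\phi(R)=\sum_{j}\mathbb E_p\big[\phi(R\cup\{j\})-\phi(R\setminus\{j\})\big]\ge\mathbb E_p|B(R)|.$$

Hence $\mathbb EX=\frac1L\int_{m^{-1/2}}^{1/2}\mathbb E_p|B(R)|\,dp\le2K/L$.

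*Step 2: $\mathbb E|D(R)|\le\mathbb EX$.* Given $p$, the event $a_j\notin\langle R\setminus\{j\}\rangle$ is independent of the event $j\in R$, and it implies $j\in B(R)$. So $\Pr_p[j\in D(R)]\le p\Pr_p[j\in B(R)]$. Sum over $j$ and average over $p$.

*Step 3: $\Pr[D(R)=\emptyset]\ge4^{-\mathbb EX}$.* Fix $p$ and a set $Z$ with $D(Z)=\emptyset$. Every $R$ with $C(R)=Z$ satisfies $B(R)=B(Z)$ and has the form $Z\cup I$ with $I\subseteq B(Z)$. Since $B(Z)$ is disjoint from $Z$,

$$\Pr\nolimits_p[C(R)=Z]\le\Pr\nolimits_p[R=Z]\sum_{I\subseteq B(Z)}\Big(\frac p{1-p}\Big)^{|I|}=\Pr\nolimits_p[R=Z]\,(1-p)^{-|B(Z)|}.$$

Multiply by $(1-p)^{|B(Z)|}$ and sum over all such $Z$. This gives

$$\mathbb E_p(1-p)^{|B(R)|}\le\Pr\nolimits_p[D(R)=\emptyset].$$

Now average over $p$. Since $1-p\ge4^{-p}$ on $[0,\tfrac12]$, Jensen's inequality yields $\Pr[D(R)=\emptyset]\ge\mathbb E\,4^{-X}\ge4^{-\mathbb EX}$. ∎

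*Proof of Theorem 2.* Let $m=\lfloor n^{1/4}\rfloor$. For large $n$ we have $t\le\sqrt m/2$. Call a code *short* if $K\le\frac L4\max(t,\ln m)$. Apply Lemma 4 to a short code.

- If $K\le Lt/4$, Markov's inequality gives $\Pr[|D(R)|<t]\ge\frac12$.
- If $K\le(L\ln m)/4$, then $\Pr[D(R)=\emptyset]\ge m^{-\ln2}$.

Since $pm\ge\sqrt m$, Chernoff's bound gives $\Pr[|R|<t]\le e^{-\sqrt m/8}$. In both cases, for large $m$,

$$\Pr\big[\,|D(R)|<t\le|R|\,\big]\ge 1/m .$$

Draw $m^4\le n$ independent copies of $R$, each with its own $p$. Discard repeats and sets of size less than $t$, and let the remaining sets be the clients. A fixed short code satisfies all of them with probability at most $(1-1/m)^{m^4}\le e^{-m^3}$.

The map $D$ depends only on which sets of columns are independent, that is, on the matroid of the coding matrix. Nelson [10] proved that for $m\ge12$ at most $2^{m^3/4}$ matroids on $[m]$ are representable over some field. (For one fixed field $\mathbb F_q$ and $m>\ln q$, the trivial bound $q^{m^2}$ on the number of row spaces suffices instead.)

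Since $2^{m^3/4}e^{-m^3}<1$, some outcome is satisfied by no short code. On that instance every scalar linear code has

$$K>\tfrac L4\max(t,\ln m)=\Omega(t\ln n+\ln^2n).\qquad∎$$

Theorems 1 and 2 show that the worst-case length of scalar linear pliable index codes is $\Theta(t\log n+\log^2n)$ for $t\le n^{1/9}$. The lower bound makes no claim about vector or nonlinear codes.
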